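\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\tr{tr}

\begin{document}

\title{A short proof of the classification of self-associated three-dimensional cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A convex cone in $\mathbb R^3$ is self-associated if its linear isomorphism class does not change when the cubic differential of its affine sphere is multiplied by a phase. Hildebrand classified these cones and described their boundaries. His proof rests on precise asymptotics of Painlev\'e III transcendents and on the asymptotic analysis of the moving frame by Dumas and Wolf. We give a proof of the full classification in which the boundaries are found without either tool. The polyhedral boundary pieces are obtained from self-duality, a Gronwall estimate, and the positivity of a $3\times3$ matrix. Known Painlev\'e asymptotics serve only to name the transcendents.
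\end{abstract}

\section{Introduction}

The subject of this note is Hildebrand's classification of the self-associated cones in $\mathbb R^3$ \cite[Theorems 7.1--7.3]{Hil}. Associated families of affine spheres go back to Simon and Wang \cite{SW}, and Lin and Wang \cite{LW} carried the notion over to cones. We know of no proof of the classification other than the original one.

In that proof the moving frame of the affine sphere is compared with a model frame at each end of the domain. One kind of infinite end requires a sharpening of Kitaev's asymptotics \cite{Kit}. The other requires the osculation maps of Dumas and Wolf \cite{DW}. Their analysis, like its refinement by Nie \cite{Nie}, depends on the exact exponential rate at which the metric becomes flat. We show that at infinite ends it is enough to know that the metric is complete and non-positively curved.

\subsection{Background}

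By a \emph{cone} we mean a closed convex cone in $\mathbb R^3$ which has interior points and contains no line. We use two standard results, both of which also underlie \cite{Hil}. The first combines the solution of Calabi's conjecture \cite{CY77,CY86,Sas,AML} with the structure theory in \cite{Wang,SW}; see the survey \cite{Lof}.

\begin{fact}\label{f:calabi}
Every cone $K$ contains a unique complete hyperbolic affine sphere of mean curvature $-1$ asymptotic to $\partial K$. This surface is properly embedded, projects homeomorphically onto the set of interior rays of $K$, and is separated from the origin by each of its tangent planes. It has an isothermal parametrization $f:M\to\mathbb R^3$ on a simply connected domain $M\subset\mathbb C$, with metric $h=e^u|dz|^2$ and cubic form $2\,\mathrm{Re}(U\,dz^3)$. Here $U$ is holomorphic,
\begin{equation}\label{wang}
\Delta u=2e^u-4|U|^2e^{-2u},
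\end{equation}
\begin{equation}\label{structure}
f_{zz}=u_zf_z-Ue^{-u}f_{\bar z},\qquad f_{z\bar z}=\tfrac12e^uf,\qquad \det(f_x,f_y,f)=e^u.
\end{equation}
The surface, its metric and its cubic form are equivariant under linear maps of determinant $\pm1$. The $SL(3,\mathbb R)$-orbits of cones correspond bijectively to the biholomorphism classes of solutions $(u,U)$ of \eqref{wang} with complete metric.
\end{fact}

\begin{fact}[\cite{QLi}; see also {\cite[Theorem 1.1]{Nie}}]\label{f:li}
For every holomorphic $U\not\equiv0$ on $M$, equation \eqref{wang} has exactly one complete solution. Its curvature is non-positive, that is, $2|U|^2\le e^{3u}$.
\end{fact}

\begin{definition}
Let $K$ correspond to $(u,U)$ and $K_\varphi$ to $(u,e^{i\varphi}U)$. The cone $K$ is \emph{self-associated} if every $K_\varphi$ is linearly isomorphic to $K$.
\end{definition}

If $U\equiv0$, then the affine sphere is a quadric by the Pick--Berwald theorem \cite{NS}. This case gives the ellipsoidal cones, which are self-associated. From now on $U\not\equiv0$.

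\subsection{Outline}

In Section \ref{s:normal} we bring $U$ to the form $z^k$ or $e^z$. This is a condensed version of the argument in \cite{Hil}. In Section \ref{s:wang} we reduce \eqref{wang} to an ordinary differential equation with convex solution, and read off what we need about its ends.

In Section \ref{s:frame} we construct the boundary pieces. The symmetries $T,\Sigma,\Omega$ of the frame are taken from \cite{Hil}, and so is the idea of renormalizing the frame at a finite end. The main new step is Lemma \ref{l:polygon}. It shows that the whole polyhedral piece follows by linear algebra from two facts: one vector is isotropic for $\Omega^{-1}$, and it is not an eigenvector of $T$. Both facts have short proofs.

In Section \ref{s:cones} we join the pieces by observing that they are monotone paths in one half of the boundary. The frame never has to be integrated towards the end $-\infty$.

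The classification is stated in Section \ref{s:results}, and Section \ref{s:open} contains a question. The Appendix expresses the metrics through Kitaev's labels for the Painlev\'e transcendents. Sections \ref{s:normal}--\ref{s:cones} do not depend on it.

\section{Normal forms of the cubic differential}\label{s:normal}

In this section we determine the cubic differentials of self-associated cones.

\begin{lemma}\label{l:normal}
The $SL(3,\mathbb R)$-orbits of non-ellipsoidal self-associated cones correspond bijectively to the following data.
\begin{itemize}
\item[R:] $U=z^k$ on $B_R=\{|z|<R\}$, where $k\in\{0,1,2,\dots\}$ and $0<R\le+\infty$;
\item[T:] $U=e^z$ on $(a,b)+i\mathbb R$, where $-\infty\le a<b\le+\infty$.
\end{itemize}
The function $u$ depends only on $|z|$ in Case R, and only on $\mathrm{Re}\,z$ in Case T.
\end{lemma}

\begin{proof}
Put $q=U\,dz^3$. The maps $g\in\Aut M$ with $g^*q=\theta(g)q$, $|\theta(g)|=1$, form a closed subgroup $G$ of the Lie group $\Aut M$, and $\theta$ is a continuous character of $G$.

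Let $K$ be self-associated. An isomorphism $K_\varphi\to K$, scaled to determinant $\pm1$, induces an isometry $g_\varphi$ of $h$ with $g_\varphi^*\mathrm{Re}\,q=\mathrm{Re}(e^{i\varphi}q)$. If $g_\varphi$ is holomorphic, then $\theta(g_\varphi)=e^{i\varphi}$. If $g_\varphi$ and $g_\psi$ are antiholomorphic, then $\theta(g_\varphi g_\psi)=e^{i(\psi-\varphi)}$. So $\theta(G)$ is uncountable, whereas $G$ has countably many components. Hence there is a one-parameter subgroup with $g_t^*q=e^{it}q$.

We may take $M$ to be the plane or the unit disc. If the flow has a fixed point, place it at $0$. Then $g_t(z)=e^{\omega t}z$, and comparison of Taylor coefficients shows that $U$ is a monomial. Otherwise the flow consists of translations of the plane, or of parabolic or hyperbolic automorphisms of the disc. It is then conjugate to $z\mapsto z+it$ on some $(a,b)+i\mathbb R$, where $U$ must be a multiple of $e^z$. A complex dilation or a translation makes the coefficient equal to $1$.

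Conversely, each of the listed data admits such a flow, consisting of rotations or of vertical translations. By Fact \ref{f:li} the flow preserves $h$, and by Fact \ref{f:calabi} all $K_\varphi$ lie in the orbit of $K$.

It remains to distinguish the data. If $q$ has a zero, its order is $k$, and the radius of $M$ about it in the metric $|q|^{2/3}$ determines $R$. Otherwise $q=d\zeta^3$ for a function $\zeta$ which is unique up to a Euclidean motion. The image of $\zeta$ is $B_R$ or the annulus $3e^{a/3}<|\zeta|<3e^{b/3}$, and no two of these sets are congruent.
\end{proof}

As in \cite{Hil}, we treat both cases at once. In Case R we pull everything back from the punctured disc to a half-plane by
\begin{equation}\label{cover}
z\mapsto (k+3)^{3/(k+3)}e^{z/(k+3)}.
\end{equation}
Then in both cases $U=e^z$ on $(a,b)+i\mathbb R$, and $u=\chi(x)$ with $z=x+iy$. In Case R we have $a=-\infty$ and $e^b=R^{k+3}/(k+3)^3$, and $f$ has period $2\pi(k+3)$ in $y$.

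\section{The ends of the metric}\label{s:wang}

In this section we study $\chi$ near $a$ and $b$. Put
\[ w=e^{-\chi/2},\qquad \kappa=e^xw^3. \]
Equation \eqref{wang} and Fact \ref{f:li} become
\begin{equation}\label{ode}
\chi''=2e^\chi(1-2\kappa^2),\qquad 0<\kappa\le 1/\sqrt2.
\end{equation}
In particular, $\chi$ is convex. By completeness $\int dx/w$ diverges at $b$, and in Case T also at $a$. We attach the sign $\sigma=1$ to the end $a$ and $\sigma=-1$ to the end $b$.

\begin{lemma}\label{l:ends}
\begin{enumerate}
\item[(i)] At a finite end $x_0$ the functions $w$ and $m=(\sigma w'-1)/w^2$ extend analytically, and $w(x_0)=0$. With $\tilde\alpha=-\frac23m(x_0)$ we have $e^\chi=(x-x_0)^{-2}+\tilde\alpha+O(x-x_0)$.
\item[(ii)] If $b=+\infty$, then $\chi'\le\frac23$.
\item[(iii)] If $a=-\infty$ in Case T, then $\chi'\to0$ and $e^\chi\to0$ as $x\to-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
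(i) By completeness and convexity, $w$ tends monotonically to $0$ near $x_0$. Define the energy $Q$ by $w'^2-1=w^2(Q+e^{2x}w^4)$. Then \eqref{ode} gives
\[ w''=w(Q+3e^{2x}w^4),\qquad Q'=-2e^{2x}w^4. \]
So $Q$ has a finite limit at $x_0$, and therefore $w'\to\sigma$. The system has no singularities, and its solution continues analytically through $x_0$. So does $m=(Q+e^{2x}w^4)/(\sigma w'+1)$. The expansion follows from $\sigma w'=1+mw^2$.

(ii) An end at which $\chi\to+\infty$ and $\kappa\to0$ is finite. Indeed, near it $\chi''\ge e^\chi$, hence $\chi'^2\ge2e^\chi-\mathrm{const}$. If $b=+\infty$ and $\chi'>\frac23$ somewhere, then by convexity $b$ is such an end, a contradiction.

(iii) For the same reason the limit of $\chi'$ at $-\infty$ is not negative. By completeness it is not positive. So it is $0$, and $\kappa\to0$. Near $-\infty$ the monotone function $e^\chi$ is then bounded by the integrable function $\chi''$, and must tend to $0$.
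\end{proof}

No further information about the metric will be needed to find the cones.

\section{The moving frame and the boundary pieces}\label{s:frame}

In this section we obtain an analytic piece of $\partial K$ from each finite end, and a polyhedral piece from the end $b=+\infty$.

\subsection{Symmetries}

By \eqref{structure} the unimodular frame $F=(e_1,e_2,f)=(wf_x,wf_y,f)$ satisfies $F_x=FA$ and $F_y=FB$, where
\[
A=\frac1w\begin{pmatrix}-\kappa\cos y&\kappa\sin y&1\\ \kappa\sin y&\kappa\cos y&0\\1&0&0\end{pmatrix},\qquad
B=\frac1w\begin{pmatrix}\kappa\sin y&\kappa\cos y+w'&0\\ \kappa\cos y-w'&-\kappa\sin y&1\\0&1&0\end{pmatrix}.
\]
Let $D=\diag(1,-1,1)$ and $J=\diag(1,-1,-1)$. For fixed $x$ the matrices $A,B$ are $2\pi$-periodic in $y$, and
\begin{align*}
A(-y)&=DA(y)D, & A(y-\pi)J&=-JA(-y)^\top,\\
B(-y)&=-DB(y)D, & B(y-\pi)J&=JB(-y)^\top.
\end{align*}
Hence there are constant matrices $T,\Sigma,\Omega$ such that
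\begin{equation}\label{sym}
\begin{gathered}
F(x,y+2\pi)=TF(x,y),\qquad F(x,-y)=\Sigma F(x,y)D,\\
\Omega=F(x,y-\pi)JF(x,-y)^\top.
\end{gathered}
\end{equation}
The maps $T$ and $\Sigma$ preserve the affine sphere, and hence $K$. Moreover, $\Sigma$ is a reflection, $\Sigma T\Sigma=T^{-1}$, and $\det T=\det\Omega=1$. So with $\tau=\tr T$ the characteristic polynomial of $T$ is $X^3-\tau X^2+\tau X-1$.

In Case R, the maps $T$ and $\Sigma$ fix the image of the centre of $B_R$. They act on the tangent plane there as a rotation through $2\pi/(k+3)$ and a reflection. In particular, $T$ fixes no boundary ray in this case.

Setting $y=\pi/2$ in \eqref{sym} shows that $\Omega$ is symmetric, and replacing $y$ by $y+2\pi$ gives $T\Omega=\Omega T^\top$. Thus $T$ is self-adjoint for the non-degenerate symmetric form
\[ \beta(p,p')=p^\top\Omega^{-1}p'. \]
Let $\nu(x,y)$ be the third row of $F(x,y)^{-1}$. This functional equals $1$ on the tangent plane at $f(x,y)$, so it is non-negative on $K$. From \eqref{sym} we get $F(x,0)^{-1}\Sigma=DF(x,0)^{-1}$ and $F(x,0)^{-1}=JF(x,-\pi)^\top\Omega^{-1}$. Hence
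\begin{equation}\label{dual}
\nu(x,0)\Sigma=\nu(x,0),\qquad \nu(x,0)=-\beta(f(x,-\pi),\cdot\,).
\end{equation}
The second identity is an instance of Loftin's observation that duality changes the sign of $U$ \cite{LofT}.

Write $[p]$ for the ray through $p$. By taking a compact plane section of $K$, we regard the interior rays as a bounded convex planar domain $P$, and the boundary rays as the circle $\partial P$. The reflection $T^n\Sigma$ acts on the surface by $y\mapsto2\pi n-y$, and its fixed points in $P$ form a chord. So $[f]$ maps the line $y=n\pi$ onto this chord in Case T, and onto half of it in Case R. In particular, $[f(x,n\pi)]$ converges to a point of $\partial P$ as $x\to b$.

\subsection{Finite ends}

\begin{lemma}\label{l:finite}
At a finite end $x_0$ the limit $f_0(y)=\lim_{x\to x_0}w(x)f(x,y)$ exists, lies on $\partial K$, and satisfies
\begin{equation}\label{third}
f_0'''-3\tilde\alpha f_0'+e^{x_0}\sin y\;f_0=0.
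\end{equation}
The matrix $\Phi=(f_0'',f_0',f_0)$ has determinant $\sigma$, and
\begin{equation}\label{match}
\begin{gathered}
\Phi(2\pi)\Phi(0)^{-1}=T,\qquad \Phi(0)D\Phi(0)^{-1}=\Sigma,\\
\Phi(-\pi)\begin{pmatrix}0&0&-1\\0&-1&0\\-1&0&3\tilde\alpha\end{pmatrix}\Phi(0)^\top=\Omega.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Put $g_0=wf$, $g_1=e_2$ and $g_2=(f+\sigma e_1)/w$, so that $\det(g_2,g_1,g_0)=\sigma$. With $\hat g=\sigma we_1=w^2g_2-g_0$ the frame equations read
\begin{align*}
\partial_xg_0&=\sigma w(g_2+mg_0),\\
\partial_xg_1&=e^xw(\sigma\sin y\;\hat g+w\cos y\;g_1),\\
\partial_xg_2&=\sigma w(e^x\sin y\;g_1-mg_2)-e^x\cos y\;\hat g,\\
\partial_yg_0&=g_1,\\
\partial_yg_1&=g_2+(m+\sigma e^xw\cos y)\hat g-e^xw^2\sin y\;g_1,\\
\partial_yg_2&=(\sigma e^xw\cos y-m)g_1+e^x\sin y\;\hat g.
\end{align*}
By Lemma \ref{l:ends} the coefficients of this linear system are analytic across $x=x_0$, and hence so are the $g_j$. On that line $w=0$ and $\hat g=-g_0=-f_0$. The last three equations give
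\[ g_1=f_0',\qquad g_2=f_0''+mf_0,\qquad g_2'=-mf_0'-e^{x_0}\sin y\;f_0. \]
This proves \eqref{third} and $\det\Phi=\sigma$. The ray $[f_0(y)]$ lies on $\partial P$, because $[f(x,y)]$ leaves every compact subset of $P$ as $x\to x_0$.

By \eqref{sym} we have $f_0(y+2\pi)=Tf_0(y)$ and $f_0(-y)=\Sigma f_0(y)$, which give the first two relations in \eqref{match}. The definition of $\Omega$ can be written as
\[ \Omega=w^2g_2g_2^\top-g_2g_0^\top-g_1g_1^\top-g_0g_2^\top, \]
with left factors taken at $(x,-\pi)$ and right factors at $(x,0)$. At $x=x_0$ this is the third relation.
\end{proof}

\subsection{The end $b=+\infty$}

\begin{lemma}\label{l:polygon}
Let $b=+\infty$. There are non-zero vectors $p_n=T^np_0$, $n\in\mathbb Z$, such that $[p_n]=\lim_{x\to+\infty}[f(x,(2n-1)\pi)]$ and $\Sigma p_n=p_{1-n}$. The segments from $p_n$ to $p_{n+1}$ lie on $\partial K$. The matrix $H=(p_1,p_0,p_{-1})$ has determinant $\pm1$, and
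\begin{equation}\label{gram}
H\begin{pmatrix}-1&0&0\\0&\tau&-1\\0&-1&0\end{pmatrix}H^\top=\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Let $p_0$ be the limit of $f(x,-\pi)/|f(x,-\pi)|$; we rescale it at the end. It is fixed by $T^{-1}\Sigma$, so the vectors $p_n=T^np_0$ have the first two properties.

\smallskip
\emph{Step 1: $\beta(p_0,p_0)=0$.} Fix $x_1>a$ and let $r=\int_{x_1}^xdx/w$, which tends to $+\infty$ with $x$. Lemma \ref{l:ends}(ii) gives $(1/w)'\le1/(3w)$, hence
\[ 1/w\le r/3+\mathrm{const}. \]
Along the line $y=-\pi$ the frame equations reduce to $f_{rr}=\kappa f_r+f$. (An equation of this form holds along any chord; compare \cite{Tam}.) The function $\phi=\nu(x_1,-\pi)f(x,-\pi)$ solves the same equation, with $\phi=1$ and $\phi_r=0$ at $r=0$. As $\kappa>0$, we obtain $\phi\ge\cosh r$. Thus
\[ |f(x,-\pi)|^2\ge C_1e^{2r},\qquad C_1>0. \]
On the other hand, the row $\xi(y)=\nu(x,0)F(x,y)$ has length $1$ at $y=0$ and solves $\xi'=\xi B$. The symmetric part of $B$ has operator norm at most $(1+\kappa)/w$, and $\pi(1+1/\sqrt2)<5.4$. By \eqref{dual} and Gronwall's inequality,
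\[ |\beta(f(x,-\pi),f(x,-\pi))|=|\nu(x,0)f(x,-\pi)|\le|\xi(-\pi)|\le e^{5.4/w}\le C_2e^{1.8r}. \]
Divide by $|f(x,-\pi)|^2$ and let $x\to+\infty$.

\smallskip
\emph{Step 2: the faces.} By \eqref{dual} the non-zero functional $-\beta(p_0,\cdot\,)$ is a limit of positive multiples of $\nu(x,0)$. So it is non-negative on $K$ and $\Sigma$-invariant. It vanishes at $p_0$ by Step 1, and hence at $p_1=\Sigma p_0$. The segment from $p_0$ to $p_1$ therefore lies on $\partial K$, and so do its images under the powers of $T$.

\smallskip
\emph{Step 3: $[p_0]\ne[p_1]$.} In Case R this holds because $T$ fixes no boundary ray. In Case T, suppose that $[p_0]=[p_1]=\rho$. The strip $|y|\le\pi$ is then mapped onto the wedge between two chords with common endpoint $\rho$. A segment joining these chords near $\rho$ is compact in $P$. So for large $X$ the image of the connected set $\{x>X,\ |y|\le\pi\}$ misses the segment, and lies in the small triangle which it cuts off. Hence $[f(x,y)]\to\rho$ as $x\to+\infty$, for all $|y|\le\pi$.

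Since $\kappa$ is bounded, $w\to0$, and we can choose $x_2$ with $w'(x_2)<0$. Let $\eta$ be the second row of $F(x_2,0)^{-1}$. Then $\eta\Sigma=-\eta$ and $\Sigma\rho=\rho$, so $\eta$ vanishes on $\rho$. At $y=0$ the row $\eta F(x_2,y)$ equals $(0,1,0)$ and has derivative $(\kappa-w',0,1)/w$. So for some small $\varepsilon>0$ the functional $\eta$ is positive on all three columns of $F(x_2,\varepsilon)$.

The off-diagonal entries of $A(x,\varepsilon)$ are non-negative. Therefore the matrix $F(x_2,\varepsilon)^{-1}F(x,\varepsilon)$ has non-negative entries for $x\ge x_2$. In particular, $f(x,\varepsilon)$ stays in the closed cone spanned by the columns of $F(x_2,\varepsilon)$. Then $\rho$ lies in this cone too, and $\eta$ is positive on $\rho$, a contradiction.

\smallskip
\emph{Step 4: the Gram matrix.} Since $T$ is self-adjoint, $\beta(p_i,p_j)=\beta_{i+j}$ depends only on $i+j$. By Steps 1 and 2, $\beta_0=\beta_1=0$. The Cayley--Hamilton relation $\beta_{j+3}-\tau\beta_{j+2}+\tau\beta_{j+1}-\beta_j=0$ gives $\beta_{-1}=\beta_2$ and $\beta_{-2}=\tau\beta_2$. Thus
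\[ H^\top\Omega^{-1}H=\beta_2\begin{pmatrix}1&0&0\\0&0&1\\0&1&\tau\end{pmatrix},\qquad (\det H)^2=-\beta_2^3. \]
If $\beta_2=0$, then by Step 3 the vectors $p_0,p_1$ span a totally isotropic plane. A non-degenerate form on $\mathbb R^3$ has no such plane. So $\beta_2<0$, and we can rescale $p_0$ by a positive factor to make $\beta_2=-1$. Inverting the Gram matrix gives \eqref{gram}.
\end{proof}

Each end other than $-\infty$ thus yields a path in $\partial P$. At a finite end it is $[f_0(y)]$. At $+\infty$ it is the projection of the piecewise linear path which passes through $p_n$ at $y=(2n-1)\pi$. We denote the path at $b$ by $\gamma^+$, and the path at a finite end $a$ by $\gamma^-$. Since $\Phi$ and $H$ are invertible, each path $\gamma$ is locally injective and not contained in a line. Moreover, $\gamma(y+2\pi)=T\gamma(y)$ and $\gamma(-y)=\Sigma\gamma(y)$.

\section{Assembling the cones}\label{s:cones}

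In this section we show that the paths $\gamma^\pm$ cover $\partial P$, up to at most two points. Case R is immediate. There $\gamma^+$ is periodic and locally injective, so its image is closed and open in the circle $\partial P$. Hence
\begin{equation}\label{caseR}
\partial P=\gamma^+(\mathbb R)\qquad\text{in Case R.}
\end{equation}
For the rest of the section we are in Case T.

\begin{lemma}\label{l:T}
The maps $T,\Sigma$ generate an infinite dihedral group. The spectrum of $T$ is $\{1,\lambda,\lambda^{-1}\}$ with $\lambda\ge1$. If $\lambda=1$, which is the case when $a=-\infty$, then $T$ is a single Jordan block. There are boundary rays $\rho_+$ and $\rho_-=\Sigma\rho_+$, spanned by eigenvectors with eigenvalues $\lambda^{\pm1}$, such that $[T^np]\to\rho_+$ as $n\to+\infty$ for all $p\in K$ outside a plane.
\end{lemma}

\begin{proof}
As $f$ is a proper embedding, $T$ fixes no interior ray, and the sequence $T^nf(x,0)=f(x,2\pi n)$ is unbounded. So $T$ has infinite order. Its eigenvalues are $1,\lambda,\lambda^{-1}$, where $\lambda+\lambda^{-1}=\tau-1$ is real and we may assume $|\lambda|\ge1$.

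If $|\lambda|>1$, then $\lambda$ is real, and $\lambda^{-n}T^np$ tends to an eigenvector for all $p$ outside a plane. Since $K$ contains no line, $\lambda>0$.

If $|\lambda|=1$, unboundedness forces $\lambda=\pm1$ and $T^2\ne I$. If $(T^2-I)^2$ were zero, $K$ would contain the line through the points $T^{2n}p=p+n(T^2-I)p$, $n\in\mathbb Z$, for a suitable $p\in K$. So $T^2$ is a single Jordan block, and then so is $T$. Thus $\lambda=1$, and $n^{-2}T^np\to\frac12(T-I)^2p$.

In both cases the limit ray $\rho_+\subset K$ is fixed by $T$, so it is a boundary ray. The claim on $\rho_-$ follows from $\Sigma T\Sigma=T^{-1}$.

Finally, let $a=-\infty$. By Lemma \ref{l:ends}(iii), $B\to0$ uniformly in $y$ as $x\to-\infty$. Hence $F(x,0)^{-1}TF(x,0)=F(x,0)^{-1}F(x,2\pi)\to I$, and $\tau=3$.
\end{proof}

\begin{lemma}\label{l:assemble}
The paths $\gamma^\pm$ are injective, and each tends to $\rho_+$ as $y\to+\infty$ and to $\rho_-$ as $y\to-\infty$. If $a=-\infty$, then $\rho_+=\rho_-$, and $\gamma^+$ covers the rest of $\partial P$. If $a$ is finite, then $\lambda>1$, and $\gamma^+,\gamma^-$ cover the two components of $\partial P\setminus\{\rho_+,\rho_-\}$. If $a$ is finite and $b=+\infty$, then $\det H=-1$.
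\end{lemma}

\begin{proof}
The chord $y=0$ cuts $P$ into the images of $\{y>0\}$ and $\{y<0\}$. Let $\Gamma\subset\partial P$ be the closed arc on the side $y>0$. Then $\partial P=\Gamma\cup\Sigma\Gamma$, and the endpoints of $\Gamma$ are the only points of $\partial P$ fixed by $\Sigma$.

By construction each path $\gamma$ maps $[0,+\infty)$ into $\Gamma$, and $\gamma(0)$ is an endpoint of $\Gamma$. A locally injective path in an arc is strictly monotone, so $\gamma(y)$ converges as $y\to+\infty$. Since $\gamma$ is not contained in a line, the limit is $\rho_+$ by Lemma \ref{l:T}. Thus $\gamma$ maps $[0,+\infty)$ bijectively onto the half-open subarc of $\Gamma$ from $\gamma(0)$ to $\rho_+\ne\gamma(0)$.

If $a=-\infty$, then $T$ has only one eigenline. So $\rho_+=\rho_-$ is fixed by $\Sigma$, and is the other endpoint of $\Gamma$.

If $a$ is finite, then $\gamma^-(0)\ne\gamma^+(0)$. Indeed, for finite $b$ these are the two ends of the chord $y=0$. For $b=+\infty$ the boundary is straight near $\gamma^+(0)$, but curved at $\gamma^-(0)$ because $\det\Phi\neq0$. So the two subarcs start from opposite ends of $\Gamma$ and meet at $\rho_+$. This point is not fixed by $\Sigma$, so $\rho_-\ne\rho_+$ and $\lambda>1$.

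Applying $\Sigma$ gives all assertions except the last. For that one, note that $\gamma^-$ and $\gamma^+$ run around $\partial P$ in opposite directions. At the end $a$ we have $\det(f_0(\varepsilon),f_0(0),f_0(-\varepsilon))=\varepsilon^3+O(\varepsilon^4)$, which is positive for small $\varepsilon>0$. Hence $\det(p_1,p_0,p_{-1})<0$.
\end{proof}

The next lemma will fix the position of one piece relative to the other.

\begin{lemma}\label{l:rigid}
Let $a$ be finite. If $L\in SL(3,\mathbb R)$ commutes with $T$ and $\Sigma$, and satisfies $L\Omega L^\top=\Omega$ and $L\rho_+=\rho_+$, then $L=I$.
\end{lemma}

\begin{proof}
Take an eigenbasis of $T$ for the eigenvalues $\lambda,1,\lambda^{-1}$. Since $\Sigma$ exchanges the first and last eigenlines, $L=\diag(l,l_0,l)$. The relation $T\Omega=\Omega T^\top$ makes the invertible matrix $\Omega$ diagonal, so $l^2=l_0^2=1$. Now $\det L=1$ gives $l_0=1$, and $L\rho_+=\rho_+$ gives $l=1$.
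\end{proof}

\section{Results}\label{s:results}

Following \cite{Hil}, we call a non-ellipsoidal self-associated cone \emph{elliptic}, \emph{parabolic} or \emph{hyperbolic} according as $\tr T<3$, $\tr T=3$ or $\tr T>3$. Every self-associated cone is ellipsoidal or of exactly one of these types.

The metrics are expressed through solutions $v$ of the Painlev\'e III equation
\begin{equation}\label{P3}
tvv''=t(v')^2-vv'+v^3-t,
\end{equation}
with the labels $v_{s,c}$ of Fact \ref{f:kitaev}. For an end $x_0\in\{a,b\}$ we put $t_{x_0}=\sqrt{32}\,e^{x_0/2}$. At a finite end, $v$ has a double pole at $t_0=t_{x_0}$, with
\begin{equation}\label{pole}
v(t)=\frac{2t_0}{(t-t_0)^2}+\alpha+O(t-t_0),\qquad \tilde\alpha=\frac{\alpha t_0}8-\frac1{48}.
\end{equation}
For $W\in SL(3,\mathbb R)$, let $f^{x_0}_W:\mathbb R\to\mathbb R^3$ be the analytic curve which solves \eqref{third} with this $\tilde\alpha$ and with $\Phi(0)=\sigma W$. Let $\Upsilon^{x_0}_W$ be the union of the rays through this curve.

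\begin{theorem}\label{t:ell}
The $SL(3,\mathbb R)$-orbits of elliptic cones are parameterized by $k\in\{0,1,2,\dots\}$ and $R\in(0,+\infty]$. The automorphism $T$ has spectrum $\{1,e^{\pm2\pi i/(k+3)}\}$. With the reflection $\Sigma$ it generates a dihedral group $D_{k+3}$, which fixes an interior ray.

The affine sphere has an isothermal parametrization on $B_R$ with $U=z^k$ and
\[ e^u=\sqrt{\tfrac{k+3}2}\,|z|^{(k-1)/2}\,v_{s_k,c}\Big(\sqrt{\tfrac{32}{(k+3)^3}}\,|z|^{(k+3)/2}\Big),\qquad s_k=1+2\cos\tfrac{2\pi}{k+3}. \]
For fixed $k$, the label $c$ is strictly decreasing in $R$, vanishes for $R=+\infty$, and tends to $+\infty$ as $R\to0$. For finite $R$, put $e^b=R^{k+3}/(k+3)^3$. Then $c$ is the only value for which $v_{s_k,c}$ is positive on $(0,t_b)$ and has a double pole at $t_b$.

If $R=+\infty$, the cone is isomorphic to the cone over a regular $(k+3)$-gon. If $R$ is finite, the curves $f^b_W$ are $2\pi(k+3)$-periodic, and the cones in the orbit are those with boundary $\Upsilon^b_W$, $W\in SL(3,\mathbb R)$. This boundary is analytic away from the origin.
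\end{theorem}

\begin{theorem}\label{t:par}
The $SL(3,\mathbb R)$-orbits of parabolic cones are parameterized by $b\in(-\infty,+\infty]$. The automorphism $T$ is a single Jordan block with eigenvalue $1$. With the reflection $\Sigma$ it generates an infinite dihedral group, which fixes a boundary ray $\rho_0$.

The affine sphere has an isothermal parametrization on $(-\infty,b)+i\mathbb R$ with $U=e^z$ and $e^u=tv_{3,c}(t)/8$, where $t=\sqrt{32}\,e^{x/2}$. The label $c$ is strictly decreasing in $b$, vanishes for $b=+\infty$, and tends to $+\infty$ as $b\to-\infty$. For finite $b$ it is the only value for which $v_{3,c}$ is positive on $(0,t_b)$ and has a double pole at $t_b$.

If $b=+\infty$, the cone is isomorphic to the closed convex conic hull of the vectors $(n^2,n,1)^\top$, $n\in\mathbb Z$. If $b$ is finite, the cones in the orbit are those with boundary $\Upsilon^b_W\cup\rho_0$, $W\in SL(3,\mathbb R)$. Here $\Upsilon^b_W$ is analytic away from the origin, and $[f^b_W(y)]\to\rho_0$ as $y\to\pm\infty$.
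\end{theorem}

\begin{theorem}\label{t:hyp}
The $SL(3,\mathbb R)$-orbits of hyperbolic cones are parameterized by $-\infty<a<b\le+\infty$. The automorphism $T$ has spectrum $\{1,\lambda,\lambda^{-1}\}$ with $\lambda>1$. With the reflection $\Sigma$ it generates an infinite dihedral group. Eigenvectors for $\lambda^{\pm1}$ span boundary rays $\rho_\pm$, which $\Sigma$ exchanges.

The affine sphere has an isothermal parametrization on $(a,b)+i\mathbb R$ with $U=e^z$ and $e^u=tv(t)/8$, where $t=\sqrt{32}\,e^{x/2}$. Here $v$ is the only solution of \eqref{P3} which is positive on $(t_a,t_b)$ and has a double pole at each finite endpoint. If $b=+\infty$, then $v=v_{s,0}$ with $s=\tr T$. This label is strictly increasing in $a$, with limits $3$ and $+\infty$ as $a\to-\infty$ and $a\to+\infty$.

The cones in the orbit are obtained from $W\in SL(3,\mathbb R)$ as follows. The curve $f^a_W$ determines $T,\Sigma,\Omega$ by \eqref{match}, and its ray tends to $\rho_\pm$ as $y\to\pm\infty$. The boundary is the closure of the union of two pieces which join at $\rho_\pm$. One is $\Upsilon^a_W$, which is analytic away from the origin. The other is the following.
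\begin{itemize}
\item For finite $b$ it is $\Upsilon^b_{W'}$, again analytic away from the origin. Here $W'$ is the only element of $SL(3,\mathbb R)$ for which $f^b_{W'}$ satisfies \eqref{match} with the same $T,\Sigma,\Omega$, and $[f^b_{W'}(y)]\to\rho_\pm$ as $y\to\pm\infty$.
\item For $b=+\infty$ it is the chain of planar faces spanned by $p_n,p_{n+1}$, $n\in\mathbb Z$, where $p_n=T^np_0$. Here $p_0$ is the only vector for which \eqref{gram} holds, $\det H=-1$, $\Sigma p_n=p_{1-n}$, and $[p_n]\to\rho_\pm$ as $n\to\pm\infty$.
\end{itemize}
\end{theorem}

The normalization $\det H=-1$ is imposed in \cite[Section 6]{Hil} but not repeated in the theorem there. It is needed: otherwise $\diag(1,-1,1)$, in the eigenbasis of $T$, produces a second chain.

\begin{proof}[Proof of Theorems \ref{t:ell}--\ref{t:hyp}]
Lemma \ref{l:normal} lists the orbits. The description of $T,\Sigma$ in Section \ref{s:frame} shows that Case R is elliptic. By Lemmas \ref{l:T} and \ref{l:assemble}, Case T is parabolic for $a=-\infty$ and hyperbolic for finite $a$. The same places give the assertions on the groups. The assertions on the metrics follow from Lemmas \ref{l:labels} and \ref{l:trace} below, after inverting \eqref{cover} in Case R.

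The boundaries are given by Lemmas \ref{l:finite} and \ref{l:polygon}, together with \eqref{caseR} and Lemma \ref{l:assemble}. At a finite end $[f_0]$ is an analytic immersion into the circle $\partial P$, whence the analyticity. Replacing $K$ by $LK$, $L\in SL(3,\mathbb R)$, replaces $\Phi$ by $L\Phi$. So all $W$ occur, and they give the whole orbit.

Let $b=+\infty$. In Case R the $p_n$ form an orbit of a rotation through $2\pi/(k+3)$, so they are the consecutive vertices of a regular polygon. In the parabolic case $T=e^N$ with $N^3=0$, and $p_n=\frac12n^2N^2p_0+nNp_0+p_0$. As the $p_n$ span $\mathbb R^3$, the vectors $\frac12N^2p_0,Np_0,p_0$ form a basis. In it $p_n=(n^2,n,1)^\top$.

It remains to prove the uniqueness of $W'$ and $p_0$. A second choice of $W'$ is $LW'$ with $L\in SL(3,\mathbb R)$. A second choice $\tilde p_0$ of $p_0$ defines $L=\tilde HH^{-1}\in SL(3,\mathbb R)$, and $Lp_n=\tilde p_n$ for all $n$ by the Cayley--Hamilton theorem. In both cases the stated conditions imply the hypotheses of Lemma \ref{l:rigid}, so $L=I$.
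\end{proof}

\section{An open problem}\label{s:open}

The estimate in Step 1 of Lemma \ref{l:polygon} has room to spare, but it uses the straight lines $y=n\pi$ supplied by the reflections. This raises the following question.

\medskip
\emph{Problem:} Can the theorem of Dumas and Wolf \cite{DW} that every polynomial cubic differential on $\mathbb C$ gives a polyhedral cone be proved from duality and similarly coarse estimates?

\appendix

\section{The Painlev\'e labels}\label{s:app}

In this section we identify the metrics among the solutions of \eqref{P3}. The substitution
\[ e^\chi=tv/8,\qquad t=\sqrt{32}\,e^{x/2} \]
turns the differential equation in \eqref{ode} into \eqref{P3}. Near a finite end $x_0$ we have
\[ \frac t8\cdot\frac{2t_0}{(t-t_0)^2}=\frac1{16\sinh^2\frac{x-x_0}4}=\frac1{(x-x_0)^2}-\frac1{48}+O((x-x_0)^2), \]
so Lemma \ref{l:ends}(i) is equivalent to \eqref{pole}.

The labels $(s,c)$ in the theorems are Kitaev's monodromy parameters. We need the following part of his results, in the normalization used in \cite{Hil}.

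\begin{fact}[\cite{Kit}]\label{f:kitaev}
The solutions of \eqref{P3} which are positive and finite for all small $t>0$ are the $v_{s,c}$ with $s=1+2\cos\pi\mu$, $\mu\in[0,1]$, $c\in\mathbb R$. As $t\to0$ they satisfy $\log(tv)/\log t\to2\mu$. More precisely,
\[ tv\sim C_\mu e^{3\mu c/2}t^{2\mu}\quad(0<\mu\le\tfrac23),\qquad \sqrt{2/(tv)}=-\log t-\tfrac34c+C_0+o(1)\quad(\mu=0), \]
with explicit positive constants $C_\mu$ depending only on $\mu$.

The solutions which are positive and finite for all large $t$ are the $v_{s,0}$, $s\in\mathbb R$. As $t\to+\infty$ they satisfy
\[ t^{-1/3}v-1=(s+o(1))\,3^{-1/4}\pi^{-1/2}t^{-1/3}e^{-3\sqrt3\,t^{2/3}/2}. \]
\end{fact}

\begin{lemma}\label{l:labels}
Let $v$ correspond to the complete solution on $(a,b)$.
\begin{enumerate}
\item[(i)] If $a=-\infty$, then $v=v_{s,c}$, with $s=s_k$ in Case R and $s=3$ in Case T. For fixed $s$, the label $c$ is strictly decreasing in $b$, vanishes for $b=+\infty$, and tends to $+\infty$ as $b\to-\infty$.
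\item[(ii)] If $a$ is finite and $b=+\infty$, then $v=v_{s,0}$. The label $s$ is strictly increasing in $a$, with limits $3$ and $+\infty$.
\item[(iii)] If some end is finite, then $v$ is determined by positivity on $(t_a,t_b)$, by its double poles at the finite ends and, when $a=-\infty$, by the label $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $x\to-\infty$ we have $\chi/x\to2/(k+3)$ in Case R by \eqref{cover}, and $\chi/x\to0$ in Case T by Lemma \ref{l:ends}. This limit is $\mu$. So Fact \ref{f:kitaev} gives the stated form of $v$, with $c=0$ for $b=+\infty$.

The right-hand side of $\chi''=2e^\chi-4e^{2x-2\chi}$ increases with $\chi$. Hence for the difference $d$ of two solutions, $|d|$ is convex. If $d$ is bounded towards an infinite end, then $|d|$ is non-decreasing away from that end.

Consider the family $(v_{s,c})_c$ with fixed $s\in[0,3]$, starting from $t=0$, and the family $(v_{s,0})_s$, starting from $t=+\infty$. By Fact \ref{f:kitaev}, within each family $d$ is bounded near the starting point and has there the sign of the difference of the labels. So the member with the larger label is larger, for as long as both are positive and finite.

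Consequently, a member which has a pole while another is still positive and finite has the larger label. This proves the monotonicity in (i) and (ii), and that $s>3$ in (ii). Every fixed member is positive and finite on some initial interval. So $c\to+\infty$ as $b\to-\infty$, and $s\to+\infty$ as $a\to+\infty$.

Let $s_*\ge3$ be the limit of $s(a)$ as $a\to-\infty$. The solution $v_{s_*,0}$ is trapped between $v_{3,0}$ and $v_{s(a),0}$ on $(t_a,+\infty)$ for every $a$. So it is positive and finite on $(0,+\infty)$. Its metric on $\mathbb C$ dominates the complete metric given by $v_{3,0}$, and is therefore complete. By Fact \ref{f:li}, $s_*=3$.

For (iii), note that by \eqref{P3} a double pole at $t_0$ has leading coefficient $2t_0$. So for two solutions with the given properties, $d\to0$ at each finite end, and $d$ is bounded at an infinite end. Convexity of $|d|$ forces $d=0$.
\end{proof}

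The following identity is stated in \cite[Section 6]{Hil}. It is not needed to construct the cones, since \eqref{gram} involves only $\tr T$.

\begin{lemma}\label{l:trace}
If $b=+\infty$ and $v=v_{s,0}$, then $\tr T=s$.
\end{lemma}

\begin{proof}
As a function of $\varrho=\frac32\sqrt3\,t^{2/3}$, the quantity $g=\log(t^{-1/3}v)$ satisfies $g''+g'/\varrho-g=E(g)$, where $E(g)=\frac13(e^g-e^{-2g})-g=O(g^2)$. With the modified Bessel functions $\mathrm I_0,\mathrm K_0$, consider the equation
\[ g(\varrho)=\frac{\sqrt3\,s}{\pi}\mathrm K_0(\varrho)+\int_\varrho^\infty\big(\mathrm I_0(\varrho')\mathrm K_0(\varrho)-\mathrm K_0(\varrho')\mathrm I_0(\varrho)\big)E(g(\varrho'))\,\varrho'\,d\varrho'. \]
Fix $S>3$. For complex $|s|<S$ and large $\varrho_0$, the right-hand side is a contraction of the ball $\sup_{\varrho\ge\varrho_0}|g|/\mathrm K_0\le S$. Its fixed point is holomorphic in $s$. For real $s$ it gives a solution with the asymptotics of $v_{s,0}$, hence $v_{s,0}$ itself.

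So for fixed large $x$, the trace of the monodromy of $F_y=FB$ over $[0,2\pi]$ is holomorphic in $|s|<S$. For the solutions belonging to our cones this trace is $\tr T$. By Case R with $R=+\infty$, it equals $s$ at every $s=s_k$. These points accumulate at $3$, so it equals $s$ identically.
\end{proof}

\end{document}
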